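\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\dbar}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\reg}{\mathrm{reg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\title[Diameter estimates by the maximum principle]{Diameter estimates for the K\"ahler-Ricci flow by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the diameter theorem of Jian and Song for finite-time solutions of the K\"ahler-Ricci flow: the diameter stays bounded, and every contracted fibre shrinks at the Type I rate. Gromov-Hausdorff convergence to the base of the contraction follows. Like the original proof, ours starts from the Type I scalar curvature bound and the existence of the contraction. From there it needs only the maximum principle and textbook results, with no entropy, heat kernel estimates or resolution of singularities. It also gives an explicit constant in the fibre estimate.
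\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The analytic minimal model program of Song and Tian \cite{ST17} predicts that a finite-time singularity of the K\"ahler-Ricci flow realizes a holomorphic contraction at the level of metric spaces. Jian and Song recently proved a Type I bound for the scalar curvature \cite{JSI}, and in \cite{JSII} they deduced this prediction from it, together with sharp diameter estimates. The aim of this paper is to make that deduction elementary.

Let $(X,\omega_0)$ be a compact connected K\"ahler manifold of complex dimension $n$. Suppose that the solution of
\begin{equation}\label{eq:flow}
 \partial_t\omega=-\Ric(\omega),\qquad \omega(0)=\omega_0,
\end{equation}
has maximal existence time $T<\infty$. Denote by $d_t$ and $R$ the distance and the scalar curvature of $g(t)=2\omega(t)(\cdot,J\cdot)$. Two results are taken as given, exactly as in \cite{JSII}.

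The first is the base-point-free theorem of Hacon and Xie \cite[Theorem~1.4]{HX}, applied to the limiting class. It provides a compact normal K\"ahler space $(Y,\theta_Y)$ and a surjective holomorphic map $\Phi:X\to Y$ with connected fibres such that
\begin{equation}\label{eq:contraction}
 [\theta]=[\omega_0]-2\pi Tc_1(X),\qquad\text{where }\theta=\Phi^*\theta_Y .
\end{equation}
In local embeddings of $Y$ into complex Euclidean spaces, $\theta_Y$ is the restriction of a smooth K\"ahler form. The second is the scalar curvature estimate \cite[Theorem~1.1]{JSI}:
\begin{equation}\label{eq:typeI}
 K:=\sup_{X\times[0,T)}(T-t)|R|<\infty .
\end{equation}
The proof of \eqref{eq:typeI} relies on Bamler's compactness theory, and we do not simplify it. No result of \cite{JSII} is used below.

\subsection{Diameter estimates}

The following is the main theorem of Jian and Song \cite[Theorem~1.1]{JSII}, with an explicit constant in (ii).

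\begin{theorem}\label{thm:diameter}
For the flow \eqref{eq:flow} and all $0\le t<T$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are $C>0$ and $\gamma\in(0,1)$, independent of $t$, such that $d_t\le Cd_0^{\gamma}$ on $X\times X$. In particular,
\[
 \diam(X,g(t))\le C'
\]
with $C'$ independent of $t$.
\item For every $y\in Y$, the diameter of the fibre in the ambient distance satisfies
\[
 \diam_{d_t}\Phi^{-1}(y)\le 8\sqrt{(n+2K)(T-t)} .
\]
\end{enumerate}
\end{theorem}

The rate in (ii) was conjectured by Jian, Song and Tian \cite{JST}. It is Perelman's estimate \cite{SeT} when $Y$ is a point. For volume-noncollapsing flows, the diameter bound in (i) is due to Guo, Phong, Song and Sturm \cite{GPSS}.

The proof of (ii) in \cite{JSII} goes through the inequality
\begin{equation}\label{eq:introdist}
 d_s\le d_t+C\sqrt{t-s},\qquad s<t.
\end{equation}
It is obtained there from Perelman's entropy and reduced distance, and from Bamler's $H_{2n}$-centers, Gaussian bound and Wasserstein monotonicity \cite{Bam}. Related heat kernel arguments appear in \cite[Lemma~4.3]{WZ} and \cite{ZZ}. Each component of a fibre is then desingularized, and a Poincar\'e inequality for maps converts vanishing energy into collapse. For shrinkers, Li and Zhang \cite{LZ2} use energy along rational curves instead, together with the rational chain connectedness of the fibres.

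We replace these steps by the study of one function. Take a $1$-Lipschitz function at time $s$ and let it evolve by the heat equation. A linear maximum principle shows that it moves by at most $4\sqrt{(n+2K)(T-s)}$ in the remaining time, and that it converges uniformly. The limit is constant on each fibre, because the Dirichlet energy on the smooth part of the fibre tends to zero. These two facts are (ii). The maximum principle is a variant, for Lipschitz solutions, of the Laplacian estimate of Bamler and Zhang \cite[Lemma~3.1]{BZI}. The idea of comparing distances by running the heat equation also appears in their work \cite[Section~4]{BZII}. Vanishing energy as the cause of collapse is the idea of \cite{JSII}.

For (i) we keep the idea of \cite{JSII} of balancing a polynomial bound for the metric against the continuity of the potential in time. We insert it directly into the cutoff argument of Y.~Li \cite[Theorem~4.1]{Li}, so that one integration by parts and Morrey's lemma suffice. This removes the $W^{2,p}$ estimate, the spatial H\"older estimate for the potential, the auxiliary K\"ahler metrics and the appeal to \cite{GSS}.

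\subsection{Gromov-Hausdorff convergence}

The same estimates give the convergence theorem \cite[Theorem~1.2]{JSII}.

\begin{theorem}\label{thm:GH}
There is a metric $d_T$ on $Y$, inducing the complex-analytic topology, such that $d_t(p,q)\to d_T(\Phi(p),\Phi(q))$ uniformly on $X\times X$ as $t\to T$. In particular, $(X,d_t)$ converges to $(Y,d_T)$ in the Gromov-Hausdorff sense.
\end{theorem}

Existence and uniqueness of the limit in the volume-noncollapsing case were proved by Li and Zhang \cite{LZ1}; see also \cite{ZZ}. The results of \cite{JSII} on tangent flows and partial $C^0$-estimates are of a different nature and are not treated here.

\medskip
Section~\ref{sec:background} fixes notation and derives two metric bounds from a single Schwarz lemma. The two parts of Theorem~\ref{thm:diameter} are proved, independently of each other, in Sections~\ref{sec:global} and~\ref{sec:fibres}. Theorem~\ref{thm:GH} is deduced in Section~\ref{sec:GH}.

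\section{Background}\label{sec:background}

Both theorems and the number $K$ are invariant under parabolic rescaling, so we take $T=1$. With our normalization of $g$,
\[
 \partial_tg=-2\Ric_g,\qquad \Delta_g=\tr_\omega\ddbar,\qquad
 R=\tr_\omega\Ric(\omega),\qquad |\nabla f|_g=|\partial f|_\omega .
\]
Write $\Delta=\Delta_{g(t)}$ and $\square=\partial_t-\Delta$. Constants $C$ may change from line to line but never depend on time.

We measure distances with the test functions
\[
 \cL_t=\{f\in C^\infty(X,\mathbb R):\ |\nabla f|_{g(t)}\le1\}.
\]
Smoothing the distance from a point shows that
\begin{equation}\label{eq:dual}
 d_t(p,q)=\sup_{f\in\cL_t}|f(p)-f(q)|,
\end{equation}
and every $f\in\cL_t$ satisfies
\begin{equation}\label{eq:dominate}
 \sqrt{-1}\,\partial f\wedge\dbar f\le\omega(t).
\end{equation}
We shall integrate \eqref{eq:dominate} over a small ball for part (i), and over a fibre for part (ii). The following classical facts will be used.

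\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=*,itemsep=3pt]
\item \emph{The parabolic Schwarz inequality} \cite{ST07}, \cite[Section~2]{SW}. Let $F$ be a holomorphic map from an open subset of $X$ to a K\"ahler manifold $(Z,\eta_Z)$ of bounded curvature, and let $S=\tr_{\omega(t)}F^*\eta_Z$. Then $\square\log S\le AS$ wherever $S>0$, with $A>0$ depending only on the curvature bound of $Z$ and the dimensions.

\item \emph{Morrey's lemma} \cite[Theorem~7.19]{GT}. Let $f$ be smooth on $B_1\subset\mathbb R^m$, and let $0<\gamma\le1$. If $\int_B|Df|\le Mr^{m-1+\gamma}$ for every ball $B\subset B_1$, where $r$ is the radius of $B$, then $|f(x)-f(x')|\le C(m,\gamma)M|x-x'|^\gamma$ on $B_{1/2}$.

\item \emph{Integration on analytic sets} \cite[Chapters~II and~III]{Dem}. A closed analytic subset of $X$ has finitely many irreducible components. If $V$ is one of them, its smooth locus $V_\reg$ is connected, dense in $V$ and of finite volume. By Lelong's theorem, $\int_{V_\reg}d\xi=0$ for every smooth form $\xi$ on $X$ of degree $2\dim_{\mathbb C}V-1$.
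\end{enumerate}

The next lemma treats the identity map and the contraction at the same time. The argument is a standard one; compare \cite{ST07,Zh}.

\begin{lemma}\label{lem:schwarz}
Let $(\eta,c)$ be either $(\omega_0,0)$ or $(\theta,1)$. There are $A,C>0$ such that, on $X\times[0,1)$,
\begin{equation}\label{eq:schwarz}
 \tr_{\omega(t)}\eta\le C\exp\left(A\int_0^t(\tau-c)R(\cdot,\tau)\,d\tau\right).
\end{equation}
\end{lemma}

\begin{proof}
In both cases $[\eta]=[\omega_0]-2\pi c\,c_1(X)$, so there is a smooth function $W_0$ with $\ddbar W_0=\omega_0-\eta-c\Ric(\omega_0)$. Put
\[
 W=W_0+\int_0^t\bigl(n+(\tau-c)R\bigr)\,d\tau .
\]
Then
\[
 \ddbar W=\omega-\eta+(t-c)\Ric(\omega).
\]
Indeed, the two sides agree at $t=0$, and they have the same time derivative because $\partial_t\Ric(\omega)=\ddbar R$. Taking the trace gives $\square W=S$, where $S=\tr_\omega\eta$.

Apply (A) to the identity map, or to $\Phi$ in finitely many relatively compact ambient charts covering $Y$. We find $A$ such that $\square(\log S-AW)\le0$ wherever $S>0$. By the maximum principle, $Se^{-AW}$ is bounded by its maximum at $t=0$. The zeros of $S$ play no role, since only positive maxima have to be considered. This is \eqref{eq:schwarz}.
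\end{proof}

\begin{proposition}\label{prop:metric}
There are $C>0$ and $N\ge1$ such that, for $0\le t<1$,
\begin{gather}
 \left|\log\frac{\omega(t)^n}{\omega_0^n}\right|\le K\log\frac1{1-t},\label{eq:volume}\\
 C^{-1}\theta\le\omega(t)\le C(1-t)^{-N}\omega_0 .\label{eq:metric}
\end{gather}
\end{proposition}

\begin{proof}
Integrating $\partial_t\log(\omega^n/\omega_0^n)=-R$ gives \eqref{eq:volume}. For $c=1$ the integrand in \eqref{eq:schwarz} is at most $K$, so $\theta\le C\omega(t)$. For $c=0$ it is at most $K/(1-\tau)$, so $\tr_\omega\omega_0\le C(1-t)^{-AK}$. Each eigenvalue of $\omega$ with respect to $\omega_0$ is at most $(\tr_\omega\omega_0)^{n-1}\omega^n/\omega_0^n$. Hence the upper bound in \eqref{eq:metric} holds with $N=1+K+(n-1)AK$.
\end{proof}

\section{The global diameter bound}\label{sec:global}

Cover $X$ by finitely many balls $B_{1/2}$, each lying in a holomorphic coordinate chart that contains the closed concentric ball $\overline{B_2}\subset\mathbb C^n$. In each chart let $\beta$ be the Euclidean K\"ahler form. Set $\gamma=1/(4N)$.

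\begin{lemma}\label{lem:mass}
For each of these charts, each ball $B\subset B_1$ of radius $r$, and each $0\le t<1$,
\[
 \int_B\omega(t)\wedge\beta^{n-1}\le Cr^{2n-2+2\gamma}.
\]
\end{lemma}

\begin{proof}
Let $s=\min\{t,\,1-r^{1/N}\}$. By \eqref{eq:metric}, $\omega(s)\le Cr^{-1}\omega_0$. Integrating the flow equation from $s$ to $t$ gives
\[
 \omega(t)=\omega(s)-(t-s)\Ric(\omega_0)+\ddbar\psi,\qquad
 \psi=\int_s^t\log\frac{\omega(\tau)^n}{\omega_0^n}\,d\tau .
\]
If $s=t$, then $\psi=0$. Otherwise $1-s=r^{1/N}$, and \eqref{eq:volume} together with $\log x\le\sqrt x$ gives $|\psi|\le2K\sqrt{1-s}$. In both cases $|\psi|\le2Kr^{2\gamma}$.

Choose a cutoff $0\le\chi\le1$ which equals $1$ on $B$, is supported in the doubled ball $2B\subset B_2$, and has $|D^2\chi|\le Cr^{-2}$. Integrating by parts,
\begin{align*}
 \int\chi\,\omega(t)\wedge\beta^{n-1}
 &=\int\chi\bigl(\omega(s)-(t-s)\Ric(\omega_0)\bigr)\wedge\beta^{n-1}
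   +\int\psi\,\ddbar\chi\wedge\beta^{n-1}\\
 &\le Cr^{2n-1}+Cr^{2n-2+2\gamma}.
\end{align*}
Since $r\le1$ and $2\gamma\le1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diameter}\textup{(i)}]
Let $f\in\cL_t$. By \eqref{eq:dominate} and Lemma~\ref{lem:mass}, $\int_B|Df|^2\le Cr^{2n-2+2\gamma}$ for every ball $B\subset B_1$ of radius $r$. The Cauchy-Schwarz inequality gives $\int_B|Df|\le Cr^{2n-1+\gamma}$. By (B) and \eqref{eq:dual}, we have $d_t(p,q)\le Cd_0(p,q)^\gamma$ whenever $p$ and $q$ lie in one of the balls $B_{1/2}$. For general $p$ and $q$, divide a minimizing $g(0)$-geodesic between them into a fixed number of equal arcs, each shorter than a Lebesgue number of the cover, and add the estimates.
\end{proof}

\section{The Type I diameter bound for the fibres}\label{sec:fibres}

\subsection{}
We first control Lipschitz solutions of the heat equation. This subsection does not use the K\"ahler condition. If $\square u=0$ along a Ricci flow, the standard evolution equations are
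\begin{equation}\label{eq:evolution}
 \square|\nabla u|^2=-2|\nabla^2u|^2,\qquad
 \square\Delta u=2\langle\Ric,\nabla^2u\rangle,\qquad
 \square R=2|\Ric|^2,
\end{equation}
where all tensors and norms are Riemannian. The middle term can be absorbed by the other two, as observed in \cite[Lemma~3.1]{BZI}. Put $L=\sqrt{2n+4K}$.

\begin{lemma}\label{lem:laplacian}
Suppose that $\square u=0$, $|\nabla u|\le1$ and $|R|\le K/h$ on $X\times[\tau-h,\tau]$. Then $|\Delta u|\le L/\sqrt h$ at time $\tau$.
\end{lemma}

\begin{proof}
Replace $g$ by $h^{-1}g$ and $u$ by $h^{-1/2}u$, and rescale and translate time. This reduces the lemma to the case $h=1$ on the interval $[0,1]$. Consider
\[
 H=t\,\Delta u+\frac L2|\nabla u|^2-\frac RL .
\]
We use \eqref{eq:evolution}, the inequality $2|\Ric||\nabla^2u|\le\frac L2|\nabla^2u|^2+\frac2L|\Ric|^2$, and $(\Delta u)^2\le2n|\nabla^2u|^2$. They give
\begin{align*}
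 \square H&=\Delta u+2t\langle\Ric,\nabla^2u\rangle-L|\nabla^2u|^2-\frac2L|\Ric|^2\\
 &\le\Delta u-\frac L{4n}(\Delta u)^2\le\frac nL .
\end{align*}
At $t=0$ we have $H\le L/2+K/L$. The maximum principle therefore gives, at $t=1$,
\[
 \Delta u\le H+\frac KL\le\frac L2+\frac{n+2K}{L}=L .
\]
The same argument applies to $-u$.
\end{proof}

Set $\Lambda=2\sqrt2\,L=4\sqrt{n+2K}$.

\begin{proposition}\label{prop:heat}
Let $0\le s<1$ and $f\in\cL_s$, and let $u$ solve $\square u=0$ on $X\times[s,1)$ with $u(s)=f$. Then $u(t)\in\cL_t$ for all $t\in[s,1)$, and
\begin{equation}\label{eq:holder}
 \|u(b)-u(a)\|_\infty\le\Lambda\sqrt{b-a},\qquad s\le a\le b<1 .
\end{equation}
\end{proposition}

\begin{proof}
The first assertion follows from $\square|\nabla u|^2\le0$. For $\tau\in(a,b)$, let $h=\min\{\tau-a,\,b-\tau\}$. On $[\tau-h,\tau]$ we have $|R|\le K/(1-\tau)\le K/h$ by \eqref{eq:typeI}. Lemma~\ref{lem:laplacian} gives $|\partial_\tau u|=|\Delta u|\le L/\sqrt h$. Hence
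\[
 \|u(b)-u(a)\|_\infty\le2L\int_0^{(b-a)/2}\frac{dh}{\sqrt h}=\Lambda\sqrt{b-a}.\qedhere
\]
\end{proof}

In particular we recover \eqref{eq:introdist}, with a constant depending only on $n$ and $K$. This will be needed only in Section~\ref{sec:GH}.

\begin{corollary}\label{cor:distance}
For $0\le s<t<1$, we have $d_s\le d_t+2\Lambda\sqrt{t-s}$.
\end{corollary}

\begin{proof}
For $f$ and $u$ as above,
\[
 |f(p)-f(q)|\le|u(p,t)-u(q,t)|+2\Lambda\sqrt{t-s}\le d_t(p,q)+2\Lambda\sqrt{t-s}.
\]
Now apply \eqref{eq:dual}.
\end{proof}

\subsection{}
We now let the heat equation run up to the singular time.

\begin{proof}[Proof of Theorem~\ref{thm:diameter}\textup{(ii)}]
Fix $s<1$ and $f\in\cL_s$, and let $u$ be as in Proposition~\ref{prop:heat}. By \eqref{eq:holder}, $u(t)$ converges uniformly as $t\to1$ to a continuous function $u_1$, and
\begin{equation}\label{eq:close}
 \|u_1-f\|_\infty\le\Lambda\sqrt{1-s}.
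\end{equation}

We claim that $u_1$ is constant on $\Phi^{-1}(y)$. Let $V$ be an irreducible component of this fibre, of dimension $k\ge1$. The form $\theta$ restricts to zero on $V_\reg$, and $[\omega(t)]=(1-t)[\omega_0]+t[\theta]$. So \eqref{eq:dominate} and (C) give
\[
 \int_{V_\reg}\sqrt{-1}\,\partial u(t)\wedge\dbar u(t)\wedge\omega_0^{k-1}
 \le\int_{V_\reg}\omega(t)\wedge\omega_0^{k-1}
 =(1-t)\int_{V_\reg}\omega_0^k .
\]
Up to a constant factor, the left side is the Dirichlet energy of $u(t)|_{V_\reg}$ in the fixed metric $\omega_0|_{V_\reg}$. It tends to zero, so $d(u_1|_{V_\reg})=0$ in the sense of distributions. Since $V_\reg$ is connected and dense, $u_1$ is constant on $V$. Thus the continuous function $u_1$ takes finitely many values on the connected set $\Phi^{-1}(y)$, which proves the claim.

For $p,q\in\Phi^{-1}(y)$, the claim and \eqref{eq:close} give $|f(p)-f(q)|\le2\Lambda\sqrt{1-s}$. By \eqref{eq:dual},
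\[
 d_s(p,q)\le2\Lambda\sqrt{1-s}=8\sqrt{(n+2K)(1-s)}.\qedhere
\]
\end{proof}

\section{Gromov-Hausdorff convergence}\label{sec:GH}

The remaining step is soft. It follows the outline of \cite[Section~5]{JSII}.

\begin{proof}[Proof of Theorem~\ref{thm:GH}]
Letting first $t\to1$ and then $s\to1$ in Corollary~\ref{cor:distance} gives $\limsup_{s\to1}d_s\le\liminf_{t\to1}d_t$ at every pair of points. By Theorem~\ref{thm:diameter}(i), the functions $d_t$ are uniformly bounded and equicontinuous on $X\times X$. Hence they converge uniformly to a continuous pseudometric $d_\infty$.

If $\Phi(p)=\Phi(q)$, then $d_\infty(p,q)=0$ by Theorem~\ref{thm:diameter}(ii). Suppose that $\Phi(p)\ne\Phi(q)$. In an ambient chart around $\Phi(p)$, choose a smooth compactly supported function $\rho$ whose restriction to $Y$, extended by zero, equals $1$ at $\Phi(p)$ and $0$ at $\Phi(q)$. By \eqref{eq:metric}, the smooth function $f=\rho\circ\Phi$ satisfies
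\[
 \sqrt{-1}\,\partial f\wedge\dbar f\le C_\rho\theta\le C'_\rho\,\omega(t)
\]
for all $t$. So $d_t(p,q)\ge(C'_\rho)^{-1/2}$, and $d_\infty(p,q)>0$.

It follows that $d_T(\Phi(p),\Phi(q))=d_\infty(p,q)$ defines a metric on $Y$, and that $\Phi:X\to(Y,d_T)$ is continuous. For the complex-analytic topology, $\Phi:X\to Y$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map. The identity $Y\to(Y,d_T)$ is therefore a continuous bijection from a compact space to a Hausdorff space, and so a homeomorphism. Finally, using the graph of $\Phi$ as a correspondence,
\[
 d_{\mathrm{GH}}\bigl((X,d_t),(Y,d_T)\bigr)\le\tfrac12\sup_{X\times X}|d_t-d_\infty|\longrightarrow0 .\qedhere
\]
\end{proof}

\end{document}
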